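\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cc}{\mathrm{C}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[$\mathrm{C}$-maximal regularity without closed graph theorems]
{Continuous maximal regularity without closed graph theorems}
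\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ generate a strongly continuous locally equicontinuous semigroup on a
sequentially complete locally convex space, and let $B$ be a continuous control
operator. We prove that if the mild solution of $u'=Au+Bf$, $u(0)=0$, lies in
$D(A)$ at one fixed positive time for every continuous $f$, then it is always a
strict solution. Kruse and Schwenninger obtained this under a closed graph
hypothesis together with a commutation or compactness hypothesis; we need
neither. Travis' characterization by bounded semivariation turns out to be false
in this generality, even on complete ultrabornological spaces. For $B=\id$ we
prove a sequential version of it that holds on every sequentially complete
space. We also recover its original form on several new classes of spaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ generate a strongly continuous semigroup $(T(t))_{t\geq 0}$ on a space
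$X$ and let $B$ be a continuous linear map from a second space $U$ into $X$. The
mild solution of
\begin{equation}\label{eq:ACP}
u'(t)=Au(t)+Bf(t),\quad t\in[0,r],\quad u(0)=x,
\end{equation}
with $x=0$ is the convolution $(T\ast Bf)(t)=\int_0^tT(t-s)Bf(s)\dd s$. One
speaks of \emph{$\Cc$-maximal regularity} if $A(T\ast Bf)$ is defined and
continuous whenever $f$ is continuous. An obvious necessary condition is
\begin{equation}\label{eq:D}\tag{D}
(T\ast Bf)(r)\in D(A)\quad\text{for all }f\in\Cc([0,r];U).
\end{equation}
In systems theory \eqref{eq:D} is known as $\Cc$-admissibility of $A_{-1}B$, see
\cite{jacob2022}. For a Banach space $X=U$ and $B=\id$, Travis
\cite{travis1981} proved that $\Cc$-maximal regularity, condition \eqref{eq:D}
and bounded semivariation of the semigroup are all equivalent. By Baillon's
theorem \cite{baillon1980,eberhardt1992} these properties are rare on Banach
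spaces. This is one reason to admit other locally convex topologies. Another is
that transition semigroups and adjoint semigroups are in general strongly
continuous only for such topologies.

The locally convex theory was developed by Kruse and Schwenninger \cite{KS}.
Their main result \cite[Theorem 4.11]{KS} leads from \eqref{eq:D} to
$\Cc$-maximal regularity in two steps, and each step has its own hypothesis.
First, \eqref{eq:D} implies that $T(\cdot)B$ is of bounded semivariation if the
closed operator $f\mapsto A(T\ast Bf)(r)$ is continuous, which they ensure by
closed graph theorems. Second, bounded semivariation implies $\Cc$-maximal
regularity if $U$ is an invariant subspace of $X$ and $B$ commutes with the
semigroup, or if the bounded subsets of $X$ are precompact. They ask in
\cite[Problem 4.5]{KS} whether the second hypothesis is needed. For Banach
spaces $X$ and $U$ it has since been removed by Preu{\ss}ler and Schwenninger
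\cite{preussler2026}, who build on \cite[Proposition 2.1]{arora2024}. Also for
Banach spaces, Arora, Preu{\ss}ler and Schwenninger \cite{arora2026} recently
settled Weiss' related question on the continuity of mild solutions with
$\mathrm{L}^\infty$-inputs. All these results rest on the continuity of the map
that sends the input to the state.

We show that \emph{\eqref{eq:D} is always equivalent to $\Cc$-maximal
regularity}. Here $X$ is any sequentially complete locally convex space, the
semigroup is locally equicontinuous, and $U$ and $B$ are arbitrary. This is the
generality in which the two properties are defined in \cite{KS}. No closed graph
theorem can give this result: there is a semigroup with $\Cc$-maximal regularity
on a complete ultrabornological space for which $f\mapsto A(T\ast f)(r)$ is
discontinuous and the semivariation is unbounded. Our proof therefore uses no
a priori estimate. A gliding hump argument shows that the most recent part of
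the input contributes uniformly little to $A(T\ast Bf)(t)$. Baire's theorem
supplies earlier times near which $A(T\ast Bf)$ has small oscillation, and the
semigroup carries this property forward in time.

The same example shows that Travis' criterion has to be modified. For $B=\id$
the right condition is that the semivariation tends to zero along null
sequences. We prove that it characterizes $\Cc$-maximal regularity on every
sequentially complete space. The difference between the two conditions can be
read off from the seminorms
\[
x\mapsto q(T(r)x)+\sup_{0<t\leq r}q(tAT(t)x),
\]
where $q$ runs through the continuous seminorms on $X$. Bounded semivariation
holds exactly when they define the topology of $X$, and $\Cc$-maximal regularity
holds exactly when they define the same null sequences.

Several ingredients come from the Banach space theory. The last criterion is
modelled on the characterization of $\mathrm{L}^\infty$-maximal regularity by
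Kalton and Portal \cite{kalton2008}, and the estimate behind its sufficiency is
of Da Prato--Grisvard type \cite{daprato1979}. Inputs with disjoint supports are
used in the proofs of Baillon's theorem and in \cite{arora2026}. The replacement
of jumps by linear ramps is taken from \cite{travis1981}, and the proof of
Proposition \ref{prop:subseries} is the classical category argument for theorems
of Schur and Orlicz--Pettis type.

Section \ref{sect:notions} fixes the notation. Section \ref{sect:ACP} proves the
main result, Theorem \ref{thm:main}. Section \ref{sect:SV} compares
$\Cc$-maximal regularity with three semivariation conditions (Theorem
\ref{thm:SV}), which answers \cite[Problem 4.5]{KS}. It also contains the
characterization for $B=\id$ (Theorem \ref{thm:id}) and the counterexamples.
Section \ref{sect:adm} treats admissible operators and bi-continuous semigroups.
In Appendix \ref{app:spaces} we give conditions on $U$ alone under which Travis'
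criterion holds unchanged. They cover all metrisable, DF- and LF-spaces, and
$\Cc_{\mathrm b}(\Omega)$ with the substrict topology for every Polish space
$\Omega$.

\section{Notions and preliminaries}\label{sect:notions}

All locally convex spaces are Hausdorff, over $\R$ or $\C$. We write $\Gamma_X$
for the set of all continuous seminorms on $X$ and $\mathcal L(U;X)$ for the
continuous linear maps from $U$ to $X$. For an $X$-valued function $g$ and
$p\in\Gamma_X$ we put $\|g\|_p\coloneqq\sup_sp(g(s))$. Function spaces carry the
topology of uniform convergence. Results of \cite{KS} are quoted with the
numbering of the arXiv version.

\begin{defn}
A \emph{system} $(X,T,U,B)$ consists of a sequentially complete locally convex
space $X$, a strongly continuous locally equicontinuous semigroup
$T=(T(t))_{t\geq0}$ on $X$, a locally convex space $U$ and
$B\in\mathcal L(U;X)$. Local equicontinuity means that
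$\{T(t)\;|\;0\leq t\leq t_0\}$ is equicontinuous for each $t_0>0$.
\end{defn}

No completeness is required of $U$. Given a system and $r>0$, we set
\[
A_h\coloneqq\frac{T(h)-\id}{h},\quad h>0,\qquad
\wt q(x)\coloneqq\sup_{0\leq t\leq r}q(T(t)x),\quad q\in\Gamma_X,
\]
so that $q\leq\wt q\in\Gamma_X$. The generator is always called $A$. Thus
$Ax=\lim_{h\to0+}A_hx$, and $D(A)$ is the set of all $x$ for which the limit
exists. We use the following facts from \cite[p.~260--262]{komura1968}. The
operator $A$ is closed. For $x\in D(A)$ the orbit $T(\cdot)x$ stays in $D(A)$
and has the continuous derivative $AT(\cdot)x=T(\cdot)Ax$. In particular,
$q(A_hx)\leq\wt q(Ax)$ for $0<h\leq r$. For all $x\in X$ and $0\leq a\leq b$ we
have
\begin{equation}\label{eq:orbit}
\int_a^bT(s)x\dd s\in D(A),\qquad A\int_a^bT(s)x\dd s=T(b)x-T(a)x.
\end{equation}
Integrals are Riemann integrals in $X$. For $f\in\Cc([0,r];U)$ the convolution
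$T\ast Bf$ exists and is continuous on $[0,r]$ by \cite[Proposition 3.3]{KS}.

It is convenient to reverse time. Let $\PC$ be the space of all
$g\colon\R\to U$ which vanish outside $[0,r)$ and admit a partition
$0=d_0<\dots<d_n=r$ such that each restriction $g|_{[d_{i-1},d_i)}$ extends
continuously to $[d_{i-1},d_i]$. Let $\St\subset\PC$ be the subspace of step
functions. We identify $g\in\Cc([0,r];U)$ with $\one_{[0,r)}g\in\PC$. For
$g\in\PC$ put
\[
Jg\coloneqq\int_0^rT(s)Bg(s)\dd s,\qquad\text{and}\qquad
Lg\coloneqq AJg\quad\text{if }Jg\in D(A).
\]
If $g$ vanishes outside $[a,b]$, then
\begin{equation}\label{eq:J}
q(Jg)\leq(b-a)\|Bg\|_{\wt q},\quad q\in\Gamma_X.
\end{equation}
If $0\leq h<r$, $g$ vanishes outside $[0,r-h)$ and $Lg$ is defined, then
$J(g(\cdot-h))=T(h)Jg$ and hence
\begin{equation}\label{eq:shift}
L(g(\cdot-h))=T(h)Lg.
\end{equation}
By \eqref{eq:orbit} the map $L$ is always defined on $\St$, where
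\begin{equation}\label{eq:step}
L\Bigl(\sum_{i=1}^n\one_{[d_{i-1},d_i)}u_i\Bigr)
=\sum_{i=1}^n\bigl(T(d_i)-T(d_{i-1})\bigr)Bu_i.
\end{equation}
Since $(T\ast Bf)(r)=J(f(r-\cdot))$ and $\PC=\Cc([0,r];U)+\St$, \emph{condition
\eqref{eq:D} holds if and only if $L$ is defined on all of $\PC$}.

For $K\subset U$, $q\in\Gamma_X$ and $0<\delta\leq r$ we define the
semivariation over $K$ by
\[
SV_q^{\delta}(K)\coloneqq\sup\bigl\{q(Lg)\;|\;g\in\St,\
g(\R)\subset K\cup\{0\},\ g=0\text{ outside }[0,\delta)\bigr\}
\]
and $SV_q\coloneqq SV_q^r$. It is monotone and positively homogeneous in $K$.
Cutting $[0,r)$ into $m$ equal parts and using \eqref{eq:shift}, we get
\begin{equation}\label{eq:cut}
SV_q(K)\leq m\,SV_{\wt q}^{r/m}(K),\quad m\in\N.
\end{equation}
For sets $K_n\subset U$ containing $0$ write
$\sum_nK_n\coloneqq\bigcup_N(K_1+\dots+K_N)$. A step function has only finitely
many values, so
\begin{equation}\label{eq:sum}
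SV_q\Bigl(\sum_nK_n\Bigr)\leq\sum_nSV_q(K_n).
\end{equation}

\begin{defn}\label{defn:SV}
Let $r>0$ and $(X,T,U,B)$ be a system. The family $(T(t)B)_{t\in[0,r]}$ is
\begin{enumerate}
\item[(i)] of \emph{bounded semivariation} if for each $q\in\Gamma_X$ there is a
$0$-neighbourhood $V\subset U$ with $SV_q(V)<\infty$,
\item[(ii)] of \emph{sequentially continuous semivariation} if
$SV_q(\{u_k\;|\;k\geq n\})\to0$ as $n\to\infty$ for each $q\in\Gamma_X$ and each
null sequence $(u_k)$ in $U$,
\item[(iii)] of \emph{bounded semivariation on bounded sets} if $SV_q(K)<\infty$
for each $q\in\Gamma_X$ and each bounded $K\subset U$.
\end{enumerate}
\end{defn}

By \eqref{eq:step}, condition (i) is H\"onig's notion \cite{hoenig1973}, which
is the one used in \cite{KS}. For normed $U$ the three conditions coincide.

\begin{rem}\label{rem:SV}
Condition (i) says that $L\colon\St\to X$ is continuous, and (ii) says that it
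is sequentially continuous. To see the latter, let $g_n\to0$ in $\St$. Listing
the values of $g_1$, then those of $g_2$, and so on, produces a null sequence
$(u_k)$ with $g_n(\R)\subset\{u_k\;|\;k\geq n\}$. So (ii) gives $Lg_n\to0$.
Conversely, if (ii) fails for $q$ and $(u_k)$, there are $g_n\in\St$ with values
in $\{u_k\;|\;k\geq n\}\cup\{0\}$ and $\inf_nq(Lg_n)>0$, and these satisfy
$g_n\to0$.
\end{rem}

We will apply the following standard form of Baire's theorem twice.

\begin{prop}\label{prop:baire}
Let $S$ be a non-empty complete metric space, $X$ a locally convex space and
$F\colon S\to X$ the pointwise limit of a sequence of continuous functions
$F_k$. For $q\in\Gamma_X$ and $\varepsilon>0$ there is a non-empty open set
$O\subset S$ with $q(F(s)-F(s'))\leq\varepsilon$ for all $s,s'\in O$.
\end{prop}
\begin{proof}
The closed sets
$\{s\in S\;|\;\forall\,k\geq m:\ q(F_k(s)-F_m(s))\leq\varepsilon/3\}$, $m\in\N$,
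cover $S$. So for some $m$ this set contains a non-empty open set $O$, and
$q(F-F_m)\leq\varepsilon/3$ on $O$. Now shrink $O$ until
$q(F_m(s)-F_m(s'))\leq\varepsilon/3$ for all $s,s'\in O$.
\end{proof}

\section{The domain condition and $\Cc$-maximal regularity}\label{sect:ACP}

\begin{defn}[{\cite[Definition 3.13]{KS}}]
Let $r>0$ and $(X,T,U,B)$ be a system. The semigroup has \emph{$\Cc$-maximal
regularity} for $(B,r)$ if, for every $f\in\Cc([0,r];U)$, the function
$T\ast Bf$ takes values in $D(A)$ and $A(T\ast Bf)\in\Cc([0,r];X)$.
\end{defn}

Our aim is to derive this property from \eqref{eq:D}. Besides being closed, $A$
is the pointwise limit on $D(A)$ of the \emph{sequence} $(A_{1/k})$ of continuous
operators. This gives the following substitute for a closed graph theorem.

\begin{prop}\label{prop:subseries}
Let $(X,T,U,B)$ be a system and $(y_n)$ a sequence in $X$ with
$\sum_np(y_n)<\infty$ for all $p\in\Gamma_X$. If $y_M\coloneqq\sum_{n\in M}y_n$
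belongs to $D(A)$ for every $M\subset\N$, then $Ay_n\to0$.
\end{prop}
\begin{proof}
Identify the power set of $\N$ with the compact metric space $\{0,1\}^\N$. The
sums $y_M$ exist by sequential completeness and converge uniformly in $M$, so
$M\mapsto y_M$ is continuous. Thus $M\mapsto Ay_M$ is the pointwise limit of the
continuous maps $M\mapsto A_{1/k}y_M$. Given $q\in\Gamma_X$ and $\varepsilon>0$,
take $O$ from Proposition \ref{prop:baire}. There are $N\in\N$ and
$M_0\subset\{1,\dots,N\}$ such that $O$ contains every $M$ with
$M\cap\{1,\dots,N\}=M_0$. For $n>N$ we obtain
$q(Ay_n)=q(Ay_{M_0\cup\{n\}}-Ay_{M_0})\leq\varepsilon$.
\end{proof}

Before inputs can be glued together, they have to be made continuous and moved
away from the origin.

\begin{prop}\label{prop:smooth}
Let $r>0$ and $(X,T,U,B)$ be a system satisfying \eqref{eq:D}. Let $g\in\PC$
vanish outside $[0,\delta)$, where $0<\delta\leq r/4$, and let $q\in\Gamma_X$
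and $\varepsilon>0$. Then there are $a\in(0,\delta)$ and $k\in\Cc([0,r];U)$
vanishing outside $[a,3\delta]$ such that
\[
q(Lk-Lg)\leq\varepsilon\qquad\text{and}\qquad
\|k\|_p\leq3\|g\|_p\quad\text{for all }p\in\Gamma_U.
\]
\end{prop}
\begin{proof}
Let $0=d_0<\dots<d_n=\delta$ include all discontinuities of $g$ on $\R$, and let
$u_i\coloneqq g(d_i)-g(d_i-)$ for $0\leq i\leq n$. For
$0<\eta<\min_i(d_i-d_{i-1})$ put
\[
\varphi_{i,\eta}(s)\coloneqq\Bigl(1-\frac{s-d_i}{\eta}\Bigr)\one_{[d_i,d_i+\eta)}(s),
\qquad g_\eta\coloneqq g-\sum_{i=0}^n\varphi_{i,\eta}u_i.
\]
Then $g_\eta$ is continuous on $\R$ and vanishes outside $[0,\delta+\eta]$. The
$\varphi_{i,\eta}$ have disjoint supports and $p(u_i)\leq2\|g\|_p$, so
$\|g_\eta\|_p\leq3\|g\|_p$ for all $p\in\Gamma_U$. Integration by parts gives
\[
J(\varphi_{i,\eta}u_i)
=\frac1\eta\int_0^\eta\int_{d_i}^{d_i+\sigma}T(s)Bu_i\dd s\dd\sigma.
\]
By \eqref{eq:orbit} and the closedness of $A$,
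\[
L(\varphi_{i,\eta}u_i)
=\frac1\eta\int_0^\eta\bigl(T(d_i+\sigma)-T(d_i)\bigr)Bu_i\dd\sigma\to0
\quad\text{as }\eta\to0+.
\]
Hence $Lg_\eta\to Lg$. By \eqref{eq:shift},
\[
q\bigl(L(g_\eta(\cdot-\eta))-Lg\bigr)
\leq\wt q(Lg_\eta-Lg)+q(T(\eta)Lg-Lg)\to0.
\]
So $k\coloneqq g_\eta(\cdot-\eta)$ and $a\coloneqq\eta$ have the required
properties for small $\eta$.
\end{proof}

The next statement is the gliding hump step. It assumes no rate of convergence,
which matters because null sequences in $U$ need not have summable subsequences.

\begin{prop}\label{prop:hump}
Let $r>0$ and $(X,T,U,B)$ be a system satisfying \eqref{eq:D}. Suppose that
$g_n\to0$ in $\PC$ and that $g_n$ vanishes outside $[0,\delta_n)$, where
$0<\delta_n\to0$. Then $Lg_n\to0$.
\end{prop}
\begin{proof}
Suppose not. After passing to a subsequence, there are $q\in\Gamma_X$ and
$\varepsilon>0$ with $q(Lg_n)\geq2\varepsilon$ and $\delta_n\leq r/4$ for all
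$n$. Proposition \ref{prop:smooth} yields functions $k_n\in\Cc([0,r];U)$ with
$k_n\to0$ uniformly and $q(Lk_n)\geq\varepsilon$, where $k_n$ vanishes outside
an interval $[a_n,b_n]$ with $0<a_n<b_n\to0$. Passing to a further subsequence,
we may assume that $b_{n+1}<a_n$ for all $n$.

For $M\subset\N$ define $k_M\coloneqq\sum_{n\in M}k_n$ pointwise. The sum is
locally finite on $(0,r]$, so $k_M$ is continuous there. It is also continuous
at $0$, since $k_M(0)=0$ and $p(k_M(s))\leq\sup_{n\geq N}\|k_n\|_p$ for
$s\leq b_N$ and $p\in\Gamma_U$. Therefore $Jk_M\in D(A)$ by \eqref{eq:D}.

Put $y_n\coloneqq Jk_n$. For $p\in\Gamma_X$ the constant
$C_p\coloneqq\sup_n\|Bk_n\|_{\wt p}$ is finite, and \eqref{eq:J} gives
\[
\sum_np(y_n)\leq C_p\sum_n(b_n-a_n)\leq C_pr,\qquad
p\Bigl(Jk_M-\sum_{n\in M,\,n<N}y_n\Bigr)\leq C_pb_N.
\]
Thus $\sum_{n\in M}y_n=Jk_M\in D(A)$ for every $M$. Proposition
\ref{prop:subseries} shows that $Lk_n=Ay_n\to0$, a contradiction.
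\end{proof}

\begin{cor}\label{cor:recent}
Let $r>0$, $(X,T,U,B)$ be a system satisfying \eqref{eq:D} and
$f\in\Cc([0,r];U)$. Then
\[
w(t,h)\coloneqq A\int_0^hT(s)Bf(t-s)\dd s
\]
is defined for $0\leq h\leq t\leq r$, and
$\lim_{h\to0+}\sup_{t\in[h,r]}q(w(t,h))=0$ for every $q\in\Gamma_X$.
\end{cor}
\begin{proof}
We have $w(t,h)=L(\one_{[0,h)}f(t-\cdot))$, and $L$ is defined on $\PC$. If the
limit relation fails, there are $0<h_n\to0$ and $t_n\in[h_n,r]$ with
$\inf_nq(w(t_n,h_n))>0$. We may assume that $t_n\to t\in[0,r]$. As $f$ is
continuous at $t$, the functions
$g_n\coloneqq\one_{[0,h_n)}(f(t_n-\cdot)-f(t))$ tend to $0$ in $\PC$. By
\eqref{eq:step} and Proposition \ref{prop:hump},
\[
w(t_n,h_n)=Lg_n+(T(h_n)-\id)Bf(t)\to0,
\]
which is a contradiction.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $r>0$, $X$ be a sequentially complete locally convex space and
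$(T(t))_{t\geq0}$ a strongly continuous locally equicontinuous semigroup on $X$
with generator $A$. For every locally convex space $U$ and every
$B\in\mathcal L(U;X)$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] The semigroup has $\Cc$-maximal regularity for $(B,r)$.
\item[(b)] For every $f\in\Cc([0,r];U)$ the function $T\ast Bf$ takes values in
$D(A)$ and $A(T\ast Bf)$ is right-continuous.
\item[(c)] $(T\ast Bf)(r)\in D(A)$ for every $f\in\Cc([0,r];U)$.
\item[(d)] For all $x\in D(A)$ and $f\in\Cc([0,r];U)$ the problem \eqref{eq:ACP}
has a strict solution, that is, a solution in $\Cc^1([0,r];X)$ with values in
$D(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (a) and (d) is \cite[Corollary 3.14]{KS}, and
(a)$\Rightarrow$(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a) Let $f\in\Cc([0,r];U)$. By Corollary \ref{cor:recent},
$v(t)\coloneqq A(T\ast Bf)(t)=w(t,t)$ is defined for all $t\in[0,r]$, and
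$v(t)\to0=v(0)$ as $t\to0+$. Splitting the integral $\int_0^tT(s)Bf(t-s)\dd s$
at $s=h$ gives
\begin{equation}\label{eq:flow}
v(t)=T(h)v(t-h)+w(t,h),\quad 0\leq h\leq t\leq r.
\end{equation}
Fix $t_0\in(0,r]$, $q\in\Gamma_X$ and $\varepsilon>0$. By Corollary
\ref{cor:recent} there is $\delta\in(0,t_0)$ such that
$q(w(t,h))\leq\varepsilon$ whenever $0<h\leq\delta$ and $h\leq t\leq r$.

The function $v$ is the pointwise limit of the continuous functions
$A_{1/k}(T\ast Bf)$. Proposition \ref{prop:baire}, applied on $[t_0-\delta,t_0]$
with the seminorm $\wt q$, yields a non-empty open interval
$O\subset(t_0-\delta,t_0)$ such that $\wt q(v(s)-v(s'))\leq\varepsilon$ for all
$s,s'\in O$. Choose $h\in(0,\delta)$ with $t_0-h\in O$. For every $t$ in the
neighbourhood $(O+h)\cap[0,r]$ of $t_0$, equation \eqref{eq:flow} gives
\[
q(v(t)-v(t_0))\leq\wt q\bigl(v(t-h)-v(t_0-h)\bigr)+q(w(t,h))+q(w(t_0,h))
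\leq3\varepsilon.
\]
Hence $v$ is continuous at $t_0$.
\end{proof}

\section{Families of bounded and of sequentially continuous semivariation}
\label{sect:SV}

Semivariation played no part in the proof of Theorem \ref{thm:main}. We now
determine how it is related to $\Cc$-maximal regularity, starting with a
sufficient and a necessary condition for \eqref{eq:D}.

\begin{prop}\label{prop:suff}
Let $r>0$ and $(X,T,U,B)$ be a system. If $(T(t)B)_{t\in[0,r]}$ is of
sequentially continuous semivariation, then \eqref{eq:D} holds and
$L\colon\PC\to X$ is sequentially continuous. If the family is of bounded
semivariation, then $L\colon\PC\to X$ is continuous.
\end{prop}
\begin{proof}
Let $g\in\PC$. Sampling $g$ at the left endpoints of finer and finer partitions
which contain its discontinuities, we find
\begin{equation}\label{eq:sample}
h_m\in\St\quad\text{with}\quad h_m(\R)\subset g(\R)\quad\text{and}\quad
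h_m\to g\text{ uniformly}.
\end{equation}
By Remark \ref{rem:SV}, $L(h_{m_k}-h_{n_k})\to0$ whenever $m_k,n_k\to\infty$. So
$(Lh_m)$ is a Cauchy sequence and converges. Since $Jh_m\to Jg$ by \eqref{eq:J}
and $A$ is closed, we get $Jg\in D(A)$ and $Lg=\lim_mLh_m$. This proves
\eqref{eq:D}. It also gives $q(Lg)\leq SV_q(g(\R))$ for $q\in\Gamma_X$, and
hence the last statement.

Finally, let $g_n\to0$ in $\PC$ and $q\in\Gamma_X$. By the above there are
$k_n\in\St$ with $k_n(\R)\subset g_n(\R)$ and $q(Lg_n-Lk_n)\leq1/n$. Then
$k_n\to0$, so $Lk_n\to0$ and $q(Lg_n)\to0$.
\end{proof}

\begin{prop}\label{prop:nec}
Let $r>0$ and $(X,T,U,B)$ be a system satisfying \eqref{eq:D}. Then
$(T(t)B)_{t\in[0,r]}$ is of bounded semivariation on bounded sets.
\end{prop}
\begin{proof}
Suppose that $SV_q(K)=\infty$ for a bounded set $K$. By \eqref{eq:cut} there are
$g_n\in\St$ with values in $K\cup\{0\}$ which vanish outside $[0,r/n)$ and
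satisfy $\wt q(Lg_n)\geq n$. The sequence $(g_n/n)$ contradicts Proposition
\ref{prop:hump}.
\end{proof}

\begin{rem}\label{rem:3C}
Under \eqref{eq:D}, bounded semivariation is equivalent to the continuity of $L$
on $\Cc([0,r];U)$, which is the $3\Cc^B_{U,A,r}$-property assumed in
\cite[Theorem 4.11]{KS}. One direction is Proposition \ref{prop:suff}. The other
is contained in \cite[Theorem 4.11]{KS} and can also be seen as follows. If
$\wt q(Lk)\leq\|k\|_p$ for all continuous $k$, then
$SV_{\wt q}^{r/4}(\{p\leq1\})\leq3$ by Proposition \ref{prop:smooth}, and
\eqref{eq:cut} applies.
\end{rem}

Recall that $U$ satisfies the \emph{Mackey convergence condition} if for every
null sequence $(u_k)$ there are $0<\lambda_k\to\infty$ such that
$(\lambda_ku_k)$ is bounded.

\begin{thm}\label{thm:SV}
Let $r>0$ and $(X,T,U,B)$ be a system. For the statements
\begin{enumerate}
\item[(a)] the semigroup has $\Cc$-maximal regularity for $(B,r)$,
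\item[(b)] $(T(t)B)_{t\in[0,r]}$ is of bounded semivariation,
\item[(c)] $(T(t)B)_{t\in[0,r]}$ is of sequentially continuous semivariation,
\item[(d)] $(T(t)B)_{t\in[0,r]}$ is of bounded semivariation on bounded sets,
\end{enumerate}
we always have $(b)\Rightarrow(c)\Rightarrow(a)\Rightarrow(d)$. Moreover,
\begin{enumerate}
\item[(i)] $(a)\Leftrightarrow(c)$ if $U=X$ and $B=\id$, or if
$T(t)X\subset D(A)$ for all $t>0$,
\item[(ii)] $(a)\Leftrightarrow(d)$ if $X$ is semireflexive,
\item[(iii)] $(a)\Leftrightarrow(c)\Leftrightarrow(d)$ if $U$ satisfies the
Mackey convergence condition.
\end{enumerate}
\end{thm}
\begin{proof}
Remark \ref{rem:SV} gives (b)$\Rightarrow$(c). Proposition \ref{prop:suff} and
Theorem \ref{thm:main} give (c)$\Rightarrow$(a), and Proposition \ref{prop:nec}
gives (a)$\Rightarrow$(d).

(i) Assume (a). If $U=X$ and $B=\id$, then
\begin{equation}\label{eq:tT}
tT(t)x=J\bigl(\one_{[0,t)}T(t-\cdot)x\bigr)\in D(A),\quad x\in X,\ 0<t\leq r.
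\end{equation}
So in both cases $T(t)X\subset D(A)$ for all $t>0$.

We claim that $AT(\delta)$ is sequentially continuous for each $\delta>0$. The
operator $S\coloneqq AT(\delta/2)$ is the pointwise limit on $X$ of the
continuous operators $A_{1/k}T(\delta/2)$. As $X$ is sequentially complete, every
bounded set lies in a Banach disk. The uniform boundedness principle, applied on
the span of this disk, shows that $S$ maps bounded sets to bounded sets. For
$x\in X$ we have $AT(\delta)x=T(\delta/2)Sx\in D(A)$ and $A^2T(\delta)x=S^2x$.
Taylor's formula gives
\[
A_hT(\delta)x-AT(\delta)x=\frac1h\int_0^h(h-\sigma)T(\sigma)S^2x\dd\sigma,
\quad 0<h\leq r.
\]
If $x_n\to0$ and $q\in\Gamma_X$, it follows that
\[
\limsup_{n\to\infty}q(AT(\delta)x_n)\leq\frac h2\sup_n\wt q(S^2x_n)<\infty.
\]
Letting $h\to0+$ proves the claim.

Now let $g_n\to0$ in $\St$ and $q\in\Gamma_X$. For $0<\delta\leq r$ we have
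\[
q\bigl(L(\one_{[\delta,r)}g_n)\bigr)
=q\Bigl(\int_\delta^rT(s-\delta)AT(\delta)Bg_n(s)\dd s\Bigr)
\leq r\,\wt q\bigl(AT(\delta)Bg_n(s_n)\bigr)
\]
for suitable points $s_n$. The right-hand side tends to $0$ by the claim. Choose
$n_1<n_2<\dots$ such that $q(L(\one_{[r/j,r)}g_n))\leq1/j$ for $n\geq n_j$, and
put $\delta_n\coloneqq r/j$ for $n_j\leq n<n_{j+1}$. Then
$q(L(\one_{[\delta_n,r)}g_n))\to0$, while $L(\one_{[0,\delta_n)}g_n)\to0$ by
Proposition \ref{prop:hump}. Hence $q(Lg_n)\to0$, and (c) follows from Remark
\ref{rem:SV}.

(ii) Assume (d). For $g\in\PC$ take $(h_m)$ as in \eqref{eq:sample}. The set
$g(\R)$ is bounded, so $(Lh_m)$ is bounded and has a weak cluster point
$z\in X$. The graph of $A$ is a closed subspace of $X\times X$, hence weakly
closed, and so it contains $(Jg,z)$. Thus \eqref{eq:D} holds, and Theorem
\ref{thm:main} gives (a).

(iii) Assume (d). Given a null sequence $(u_k)$, choose $\lambda_k$ as in the
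Mackey convergence condition and let $K$ be the balanced hull of
$\{\lambda_ku_k\;|\;k\in\N\}$. Then
$SV_q(\{u_k\;|\;k\geq n\})\leq SV_q(K)\sup_{k\geq n}\lambda_k^{-1}\to0$, which
is (c).
\end{proof}

The implication (b)$\Rightarrow$(a) answers \cite[Problem 4.5]{KS} in the
affirmative.

For $B=\id$ the conditions can be expressed without partitions. If
$T(t)X\subset D(A)$ for all $t>0$, we put
\[
Q_t\coloneqq tAT(t),\qquad
q^\sharp(x)\coloneqq q(T(r)x)+\sup_{0<t\leq r}q(Q_tx)\in[0,\infty]
\]
for $q\in\Gamma_X$ and $x\in X$ (cf.~\cite{kalton2008} for Banach spaces).

\begin{thm}\label{thm:id}
Let $r>0$ and $(T(t))_{t\geq0}$ be a strongly continuous locally equicontinuous
semigroup with generator $A$ on a sequentially complete locally convex space
$X$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] The semigroup has $\Cc$-maximal regularity for $(\id,r)$.
\item[(b)] $(T(t))_{t\in[0,r]}$ is of sequentially continuous semivariation.
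\item[(c)] $T(t)X\subset D(A)$ for all $t>0$, and a sequence $(x_n)$ tends to
$0$ in $X$ if and only if $q^\sharp(x_n)\to0$ for all $q\in\Gamma_X$.
\end{enumerate}
Furthermore, $(T(t))_{t\in[0,r]}$ is of bounded semivariation if and only if
$T(t)X\subset D(A)$ for all $t>0$ and the $q^\sharp$, $q\in\Gamma_X$, are finite
and define the topology of $X$.
\end{thm}
\begin{proof}
The equivalence of (a) and (b) is Theorem \ref{thm:SV} (i).

Assume (a) and (b). By \eqref{eq:tT} we have $T(t)X\subset D(A)$ for $t>0$ and
\begin{equation}\label{eq:Q}
Q_tx=L\bigl(\one_{[0,t)}T(t-\cdot)x\bigr),\quad x\in X,\ 0<t\leq r.
\end{equation}
By (a), the function $g_x\coloneqq A(T\ast T(\cdot)x)$ is continuous on $[0,r]$,
and $g_x(s)=Q_sx$ for $s>0$. For $s>0$ the derivative of $\frac s2T(2s)x$ is
$\frac12T(2s)x+T(s)g_x(s)$. Hence
\[
Jg_x=\frac r2T(2r)x-\frac14\int_0^{2r}T(s)x\dd s.
\]
Applying $A$ and using \eqref{eq:orbit}, we obtain
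\begin{equation}\label{eq:reproduce}
x=4Lg_x-2T(r)Q_rx+T(r)T(r)x.
\end{equation}
By Proposition \ref{prop:suff}, $L$ is sequentially continuous on $\PC$. If
$x_n\to0$, then \eqref{eq:Q} and local equicontinuity give $Q_{t_n}x_n\to0$ for
every choice of $t_n\in(0,r]$. Thus $q^\sharp(x_n)\to0$ for all $q$. Conversely,
if $q^\sharp(x_n)\to0$ for all $q$, then $g_{x_n}\to0$ uniformly, and $x_n\to0$
by \eqref{eq:reproduce}. This proves (c).

If the semivariation is bounded, then (a) and (b) hold, and by Proposition
\ref{prop:suff} for each $q\in\Gamma_X$ there is $p\in\Gamma_X$ with
$q(Lg)\leq\|g\|_p$ on $\PC$. Now \eqref{eq:Q} and \eqref{eq:reproduce} yield
$q^\sharp\leq\wt q+\wt p$ and $q\leq4p^\sharp+2(\wt q)^\sharp$. So the
$q^\sharp$ define the topology of $X$.

For the two converses suppose that $T(t)X\subset D(A)$ for all $t>0$. Then
$T(t)X\subset D(A^2)$ and $Q_\tau^2=\tau^2A^2T(2\tau)$ for $t,\tau>0$. For
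$g\in\St$ and $0<t\leq r$, formula \eqref{eq:step} gives
\begin{align*}
T(r)Lg&=\int_0^rAT(r+s)g(s)\dd s=\frac1r\int_0^rT(s)Q_rg(s)\dd s,\\
Q_tLg&=\int_0^rtA^2T(t+s)g(s)\dd s
=\int_0^r\frac{4t}{(t+s)^2}\,Q_{(t+s)/2}^2\,g(s)\dd s.
\end{align*}
Since $\int_0^\infty t(t+s)^{-2}\dd s=1$, we arrive at
\begin{equation}\label{eq:DPG}
q^\sharp(Lg)\leq\|Q_rg\|_{\wt q}+4\sup_{0<\tau\leq r}\|Q_\tau^2g\|_q,
\quad q\in\Gamma_X.
\end{equation}
Assume (c) and let $g_n\to0$ in $\St$. For any $s_n\in\R$ and $\tau_n\in(0,r]$
we have $g_n(s_n)\to0$. Two applications of (c) give first
$Q_{\tau_n}g_n(s_n)\to0$ and then $Q_{\tau_n}^2g_n(s_n)\to0$. As $s_n$ and
$\tau_n$ were arbitrary, \eqref{eq:DPG} shows that $q^\sharp(Lg_n)\to0$ for all
$q$. So $Lg_n\to0$ by (c), which proves (b).

Finally, if the $q^\sharp$ define the topology of $X$, then
$\{Q_\tau\;|\;0<\tau\leq r\}$ is equicontinuous, and \eqref{eq:DPG} shows that
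$L\colon\St\to X$ is continuous.
\end{proof}

None of the three general implications in Theorem \ref{thm:SV} can be reversed.

\begin{exa}\label{ex:counter}
(a) \emph{$\Cc$-maximal regularity does not imply bounded semivariation, even
for $B=\id$.} We start from the semigroup $T_0(t)x=(\e^{-nt}x_n)_{n}$ on $c_0$
of \cite[p.~429]{travis1981}. Each function $t\mapsto\e^{-nt}$ has variation at
most $1$, so
\begin{equation}\label{eq:c0}
\Bigl\|\sum_i\bigl(T_0(d_i)-T_0(d_{i-1})\bigr)u_i\Bigr\|_\infty
\leq\max_i\|u_i\|_\infty
\end{equation}
for all partitions. Let $I$ be an uncountable set and
$X\coloneqq\bigoplus_{j\in I}c_0$ the locally convex direct sum. This space is
complete and ultrabornological. The seminorms
$p_w(x)\coloneqq\sum_jw_j\|x_j\|_\infty$, $w\in(0,\infty)^I$, form a fundamental
system, and every bounded set lies in a finite subsum. Let $T(t)$ act as
$T_0(t)$ on each summand. This semigroup is strongly continuous and contractive
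for each $p_w$, and its generator has a continuous inverse. Every null sequence
lies in a finite subsum, so the semivariation is sequentially continuous by
\eqref{eq:c0}. Hence the semigroup has $\Cc$-maximal regularity for $(\id,r)$.

Let $q(x)\coloneqq\sum_j\|x_j\|_\infty$ and let $w$ be arbitrary. As $I$ is
uncountable, there are $c>0$ and distinct $j_1,j_2,\ldots\in I$ with
$w_{j_k}\leq c$. Let $z_k\in X$ be the $2^k$-th unit vector of the summand with
index $j_k$. Fix $m\in\N$ with $2^{-m}\leq r$ and put
\[
g_N\coloneqq\frac1c\sum_{k=m+1}^{m+N}\one_{[2^{-k},2^{1-k})}z_k,
\qquad\text{so that}\qquad
Lg_N=\frac{\e^{-2}-\e^{-1}}{c}\sum_{k=m+1}^{m+N}z_k.
\]
Then $\|g_N\|_{p_w}\leq1$ and $q(Lg_N)=N(\e^{-1}-\e^{-2})/c$. Thus
$SV_q(\{p_w\leq1\})=\infty$ for every $w$, and the semivariation is not bounded.
By Remark \ref{rem:3C} the map $f\mapsto A(T\ast f)(r)$ is discontinuous.

(b) \emph{For general $B$, $\Cc$-maximal regularity does not imply sequentially
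continuous semivariation.} On complex sequences define
\begin{equation}\label{eq:rotation}
T(t)x\coloneqq(\e^{\ii nt}x_n)_n,\qquad
Bu\coloneqq\Bigl(\frac{u_n}{\ii n}\Bigr)_n.
\end{equation}
Let $X$ be the Hilbert space $\ell^2$, and let $U$ be $\ell^2$ with the topology
of uniform convergence on the norm-compact subsets of its dual. Since $B$ is a
compact operator on $\ell^2$, it belongs to $\mathcal L(U;X)$. For $g\in\St$ we
have $Lg=\int_0^rT(s)g(s)\dd s$, so $\|Lg\|\leq r\sup_s\|g(s)\|$. Bounded
subsets of $U$ are norm-bounded, and Theorem \ref{thm:SV} (ii) gives
$\Cc$-maximal regularity for $(B,r)$. Now choose scalar step functions $\psi_n$
on $[0,r)$ with $|\psi_n(s)-\e^{-\ii ns}|\leq1/2$. The unit vectors $e_n$ tend
to $0$ in $U$, so $\psi_ne_n\to0$ in $\St$. However,
$\|L(\psi_ne_n)\|\geq r/2$.

(c) \emph{Bounded semivariation on bounded sets does not imply $\Cc$-maximal
regularity.} Use \eqref{eq:rotation} with $X=c_0$ and with $U=\ell^\infty$,
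topologised by the seminorms $\sup_n|v_nu_n|$, $v\in c_0$. Again $B$ is
continuous, bounded subsets of $U$ are norm-bounded, and
$\|Lg\|_\infty\leq r\sup_s\|g(s)\|_\infty$ on $\St$. The function
$g(s)\coloneqq(\e^{-\ii ns})_n$ belongs to $\Cc([0,r];U)$, but
$Jg=(r/(\ii n))_n$ does not lie in $D(A)=\{x\;|\;(nx_n)_n\in c_0\}$.
\end{exa}

\begin{rem}
For $T_0$, $B=\id$ and the unit ball $K$ of $c_0$ we have
$SV^\delta_{\|\cdot\|_\infty}(K)=1$ for all $\delta\in(0,r]$, by \eqref{eq:c0}
and because $\|T_0(\delta)-\id\|=1$. So the semivariation need not be additive
over intervals, and it need not tend to $0$ as the interval shrinks. These two
properties are asserted in \cite[Remark 2.1]{KS} and in the proof of
\cite[Corollary 2.4]{KS}, which enters \cite[Proposition 4.4]{KS}. We use none
of these three statements. Corollary \ref{cor:recent} provides the required
short-time limit.
\end{rem}

Theorem \ref{thm:SV} gives an exact semivariation criterion in the cases
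(i)--(iii), and Appendix \ref{app:spaces} adds further cases. By Example
\ref{ex:counter}, none of the conditions in Definition \ref{defn:SV} is exact
for all systems at once, and we leave the following question open.

\begin{prob}
Is there a natural condition on the sums \eqref{eq:step} which is equivalent to
\eqref{eq:D} for every system?
\end{prob}

\section{$\Cc$-admissibility and bi-continuous semigroups}\label{sect:adm}

Let $X$ be complete and let $(T(t))_{t\geq0}$ be strongly continuous and
\emph{quasi-equicontinuous}, which means that
$\{\e^{-\omega t}T(t)\;|\;t\geq0\}$ is equicontinuous for some $\omega\in\R$.
Suppose that $A$ has an inverse in $\mathcal L(X;X)$, written $0\in\rho(A)$. The
extrapolation space $X_{-1}$ is the completion of $X$ for the seminorms
$p(A^{-1}\cdot)$, $p\in\Gamma_X$. The semigroup extends to a semigroup
$(T_{-1}(t))_{t\geq0}$ of the same kind on $X_{-1}$, whose generator is an
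isomorphism $A_{-1}\colon X\to X_{-1}$ extending $A$
\cite[Theorem 1, p.~451]{wegner2014}. An operator $B\in\mathcal L(U;X_{-1})$ is
\emph{$\Cc$-admissible} for $r$ if $(T_{-1}\ast Bf)(r)\in X$ for all
$f\in\Cc([0,r];U)$.

The equivalence of admissibility and maximal regularity is obtained in
\cite[Corollary 5.4]{KS} under the two hypotheses described in the introduction,
and in \cite{preussler2026} for Banach spaces. It holds in general.

\begin{cor}\label{cor:adm}
Let $r>0$, $X$ be a complete locally convex space and $(T(t))_{t\geq0}$ a
strongly continuous quasi-equicontinuous semigroup on $X$ whose generator
satisfies $0\in\rho(A)$. For every locally convex space $U$ and every
$B\in\mathcal L(U;X_{-1})$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] The semigroup has $\Cc$-maximal regularity for $(A_{-1}^{-1}B,r)$.
\item[(b)] $B$ is $\Cc$-admissible for $r$.
\item[(c)] For all $x\in X$ and $f\in\Cc([0,r];U)$ the mild solution
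$T(\cdot)x+T_{-1}\ast Bf$ belongs to $\Cc([0,r];X)$.
\end{enumerate}
In particular, $A_{-1}$ is $\Cc$-admissible for $r$ if and only if
$(T(t))_{t\in[0,r]}$ is of sequentially continuous semivariation.
\end{cor}
\begin{proof}
Put $B_0\coloneqq A_{-1}^{-1}B\in\mathcal L(U;X)$. As in
\cite[Proposition 5.2]{KS}, the identity $T_{-1}(t)=A_{-1}T(t)A_{-1}^{-1}$ gives
$T_{-1}\ast Bf=A_{-1}(T\ast B_0f)$. For $y\in X$ we have $A_{-1}y\in X$ if and
only if $y\in D(A)$, and then $A_{-1}y=Ay$. So (c) is a restatement of (a), and
(b) is condition \eqref{eq:D} for $B_0$. Now apply Theorems \ref{thm:main} and
\ref{thm:id}.
\end{proof}

Because Theorems \ref{thm:main} and \ref{thm:id} ask only for sequential
completeness, we are free to refine the topology. In this way they extend to all
bi-continuous semigroups, without the assumption of local equicontinuity.

A \emph{Saks space} $(X,\|\cdot\|,\tau)$ is a normed space with a coarser
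locally convex topology $\tau$ such that the norm is a supremum of
$\tau$-continuous seminorms. Let $K$ be its closed unit ball. The sets
$\sum_n(V_n\cap nK)$, where the $V_n$ are $\tau$-neighbourhoods of $0$, form a
base of $0$-neighbourhoods of the \emph{mixed topology} $\gamma$
\cite[Section 2.1]{wiweger1961}. A sequence is $\gamma$-convergent if and only
if it is norm-bounded and $\tau$-convergent \cite[Section I.1]{cooper1978}.
Suppose that $(X,\gamma)$ is sequentially complete. An exponentially bounded
semigroup of bounded operators on $X$ is \emph{bi-continuous}
\cite{kuehnemund2001} if its orbits are $\tau$-continuous and, for every
$\gamma$-null sequence $(x_n)$, we have $T(t)x_n\to0$ in $\tau$ locally
uniformly in $t\geq0$. Its generator is $Ax=\gamma\text{-}\lim_{h\to0+}A_hx$.

\begin{cor}\label{cor:bi}
Let $r>0$, $(T(t))_{t\geq0}$ be a bi-continuous semigroup on
$(X,\|\cdot\|,\tau)$, $U$ a locally convex space and $B\colon U\to(X,\gamma)$
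linear and sequentially continuous. Then \eqref{eq:D} holds if and only if
$A(T\ast Bf)$ is defined, norm-bounded and $\tau$-continuous on $[0,r]$ for
every $f\in\Cc([0,r];U)$. For $U=(X,\gamma)$ and $B=\id$ this is the case if and
only if $(T(t))_{t\in[0,r]}$ is of sequentially continuous semivariation with
respect to $\gamma$.
\end{cor}
\begin{proof}
For a locally convex space $E$ let $E^+$ denote $E$ with the finer topology
given by all sequentially continuous seminorms (see \cite{webb1968}, and
\cite{kraaij2016} for the connection with bi-continuous semigroups). The spaces
$E$ and $E^+$ have the same convergent sequences. Hence they have the same
Cauchy sequences and the same continuous functions on intervals.

Thus $X^+\coloneqq(X,\gamma)^+$ is sequentially complete, the orbits are
continuous in $X^+$, the generator is unchanged, and $B\in\mathcal L(U^+;X^+)$.
Let $p\in\Gamma_{X^+}$ and $t_0>0$. If $(x_n)$ is $\gamma$-null and
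$t_n\in[0,t_0]$, then $(T(t_n)x_n)$ is norm-bounded and $\tau$-null, so
$p(T(t_n)x_n)\to0$. Therefore the seminorm $\sup_{t\leq t_0}p(T(t)\,\cdot)$ is
sequentially continuous, and the semigroup is locally equicontinuous on $X^+$.

Now apply Theorems \ref{thm:main} and \ref{thm:id} to the system
$(X^+,T,U^+,B)$. A function on $[0,r]$ is continuous into $X^+$ exactly when it
is norm-bounded and $\tau$-continuous. By Remark \ref{rem:SV}, sequential
continuity of the semivariation depends only on the null sequences of $U$ and
$X$.
\end{proof}

\appendix
\section{Travis spaces}\label{app:spaces}

By Example \ref{ex:counter} (a), some assumption is needed to pass from
\eqref{eq:D} to bounded semivariation. The closed graph theorems in
\cite[Appendix A]{KS} restrict both $U$ and $X$. We give conditions which
involve $U$ only.

\begin{defn}
A locally convex space $U$ is a \emph{Travis space} if for every $r>0$ and every
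system $(X,T,U,B)$ satisfying \eqref{eq:D} the family $(T(t)B)_{t\in[0,r]}$ is
of bounded semivariation.
\end{defn}

A \emph{DF-space} is a locally convex space which has a fundamental sequence of
bounded sets, and in which every bornivorous intersection of countably many
closed absolutely convex $0$-neighbourhoods is a $0$-neighbourhood. The
\emph{substrict topology} $\beta_0$ on $\Cc_{\mathrm b}(\Omega)$ is the mixed
topology of the supremum norm and the compact-open topology.

\begin{prop}\label{prop:travis}
A locally convex space $U$ is a Travis space in each of the following cases.
\begin{enumerate}
\item[(i)] $U$ is metrisable.
\item[(ii)] $U$ is a DF-space.
\item[(iii)] $E\coloneqq\Cc([0,1];U)$ is a Mackey space and $(E',\sigma(E',E))$
is sequentially complete.
\item[(iv)] $U=(\Cc_{\mathrm b}(\Omega),\beta_0)$, where $\Omega$ is a Polish
space or a hemicompact Hausdorff $k_\R$-space.
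\end{enumerate}
\end{prop}
\begin{proof}
Let $(X,T,U,B)$ satisfy \eqref{eq:D} and let $q\in\Gamma_X$.

(i) Let $(V_n)$ be a decreasing base of $0$-neighbourhoods. If
$SV_q(V_n)=\infty$ for all $n$, there are finite sets $F_n\subset V_n$ with
$SV_q(F_n)\geq n$. Their union is bounded, which contradicts Proposition
\ref{prop:nec}.

(ii) By Proposition \ref{prop:nec} we can rescale a fundamental sequence of
absolutely convex bounded sets to obtain sets $K_n$ with
$SV_{\wt q}(K_n)\leq2^{-n}$. The set $W\coloneqq\sum_nK_n$ is absolutely convex
and bornivorous, and $SV_{\wt q}(W)\leq1$ by \eqref{eq:sum}. The maps $A_{r/m}J$
are continuous on $\St$. So there are absolutely convex $0$-neighbourhoods
$V_m\subset U$ such that $q(A_{r/m}Jg)\leq1$ for all $V_m$-valued $g\in\St$. The
set $V\coloneqq\bigcap_m\overline{W+V_m}$ contains $W$ and is therefore a
$0$-neighbourhood.

Let $g\in\St$ be $V$-valued and $m\in\N$. As $V\subset W+2V_m$, we can write
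$g=g_1+2g_2$ with a $W$-valued $g_1\in\St$ and a $V_m$-valued $g_2\in\St$. Then
\[
q(A_{r/m}Jg)\leq\wt q(Lg_1)+2q(A_{r/m}Jg_2)\leq3.
\]
Letting $m\to\infty$ gives $SV_q(V)\leq3$.

(iii) Identify $\Cc([0,r];U)$ with $E$ by rescaling. For $x'\in X'$ the
functional $x'\circ L$ is the pointwise limit of the sequence
$(x'\circ A_{1/m}J)_m$ in $E'$, so it belongs to $E'$. Thus $L\colon E\to X$ is
weakly continuous. Since $E$ is a Mackey space, $L$ is continuous
\cite[Chap.~IV, 7.4]{schaefer1971}, and Remark \ref{rem:3C} applies.

(iv) Here $E$ is isomorphic to $(\Cc_{\mathrm b}([0,1]\times\Omega),\beta_0)$
and satisfies (iii) by \cite[Corollary A.7]{KS}.
\end{proof}

\begin{prop}\label{prop:permanence}
A locally convex space $U$ is a Travis space if
\begin{enumerate}
\item[(i)] there are Travis spaces $U_n$ and linear maps $j_n\colon U_n\to U$,
$n\in\N$, whose ranges span $U$, such that $U$ carries the finest locally convex
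topology making all $j_n$ continuous, or
\item[(ii)] $U$ is the product of an arbitrary family $(U_i)$ of Travis spaces.
\end{enumerate}
In particular, every LF-space is a Travis space.
\end{prop}
\begin{proof}
Let $(X,T,U,B)$ satisfy \eqref{eq:D} and let $q\in\Gamma_X$.

(i) Each system $(X,T,U_n,Bj_n)$ satisfies \eqref{eq:D}. Hence there are
absolutely convex $0$-neighbourhoods $V_n\subset U_n$ with
$SV_q(j_nV_n)\leq2^{-n}$. The set $V\coloneqq\sum_nj_nV_n$ is a
$0$-neighbourhood in $U$, and $SV_q(V)\leq1$ by \eqref{eq:sum}.

(ii) The continuous seminorm $\wt q(B\,\cdot)$ vanishes on
$N\coloneqq\{u\;|\;\forall\,i\in F:\ u_i=0\}$ for some finite set $F$ of
indices. So $SV_q(N)=0$ by \eqref{eq:step}. Regard each $U_i$ as a subspace of
$U$. As in (i) there are $0$-neighbourhoods $V_i\subset U_i$ with
$SV_q(V_i)<\infty$. By \eqref{eq:sum}, $SV_q$ is finite on the $0$-neighbourhood
$N+\sum_{i\in F}V_i$.
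\end{proof}

Example \ref{ex:counter} (a) shows that countability is essential in Proposition
\ref{prop:permanence} (i).

\begin{cor}\label{cor:travis}
Let $r>0$ and $(X,T,U,B)$ be a system. Suppose that
\begin{enumerate}
\item[(i)] $U$ is a Travis space, or
\item[(ii)] $B=\id$ and $U=X$ is a Saks space with its mixed topology whose unit
ball is $\tau$-metrisable.
\end{enumerate}
Then $\Cc$-maximal regularity for $(B,r)$, condition \eqref{eq:D} and bounded
semivariation of $(T(t)B)_{t\in[0,r]}$ are equivalent.
\end{cor}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:SV} it only remains to show, in case
(ii), that sequentially continuous semivariation implies bounded semivariation.
Let $q\in\Gamma_X$, let $K$ be the closed unit ball and let $(V_j)$ be a
decreasing sequence of $\tau$-neighbourhoods of $0$ whose traces on $K$ form a
base at $0$. Any sequence of step functions $g_j$ with values in $V_j\cap K$
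tends to $0$ uniformly for $\gamma$. Thus $SV_q(V_j\cap K)\to0$ by Remark
\ref{rem:SV}. Choose $j_n$ with $n\,SV_q(V_{j_n}\cap K)\leq2^{-n}$. Then
$V\coloneqq\sum_n(nV_{j_n}\cap nK)$ is a $\gamma$-neighbourhood of $0$, and
$SV_q(V)\leq1$ by \eqref{eq:sum}.
\end{proof}

For $X=U=(\Cc_{\mathrm b}(\Omega),\beta_0)$ with $\Omega$ Polish and $B=\id$,
this equivalence follows from \cite[Theorem 4.11, Corollary A.8]{KS} if $X$ is
$B_r$-complete. That property is verified there for compact and for discrete
$\Omega$ and is otherwise left open \cite[Problem A.9]{KS}. By Proposition
\ref{prop:travis} (iv) and Corollary \ref{cor:travis} it is not needed.

\end{document}
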